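\documentclass{article}
\usepackage{amsmath, amssymb, mathrsfs, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\renewcommand{\O}{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\numberwithin{equation}{section}

\title{Completeness and incompleteness of generalized transmission eigenstates on bounded open sets}
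\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We obtain completeness theorems for the generalized transmission eigenstates of the Helmholtz and Schr\"odinger equations on arbitrary bounded open sets in two and three dimensions. In every sufficiently high dimension we construct a bounded domain, smooth except at one point, on which completeness fails for constant coefficients.

\section{Introduction}
The subject of this paper is the interior transmission problem
\begin{align}
\label{ITP}
\big(\Delta + k^2(1+m)\big) w &= 0 \quad \text{in } \O,\\
(\Delta + k^2) v &= 0 \quad \text{in } \O,\\
u = w-v &\in H^2_0(\O),
\end{align}
together with its Schr\"odinger counterpart, where \eqref{ITP} is replaced by $(\Delta+k^2+m)w=0$. Here $\O\subset\R^d$ is any bounded open set and $H^2_0(\O)$ is the closure of $C_c^\infty(\O)$ in $H^2$. We put $n=1+m$ in the Helmholtz case and $n=1$ in the Schr\"odinger case. Throughout, $m\in L^\infty(\O)$ is real and $\operatorname{ess\,inf} n>0$.

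The completeness question goes back to Cakoni, Gintides and Haddar \cite{CGH}, and was studied for operators of high order in \cite{HKOP}. Bl{\aa}sten and P\"aiv\"arinta \cite{BP} showed, for a smooth domain and smooth $m>0$, that the functions $u$ and their associated functions span a dense subspace of $L^2(\O)$. Robbiano \cite{Rob} independently obtained the stronger completeness of pairs, for smooth data with $m\neq0$ on $\partial\O$. Nguyen and Nguyen \cite{NN} treated media with a contrast in the leading coefficients. The best published result that we know for \eqref{ITP} is due to Fornerod and Nguyen \cite{FN}. It requires $\partial\O\in C^3$, $m\in C^1(\overline\O)$ and $m\ne0$ on $\partial \O$; see the survey \cite{CV}. Discreteness of the spectrum, on the other hand, needs only a sign condition near the boundary \cite{Syl}.

We ask whether completeness needs any regularity of the boundary. The answer depends on the dimension. We use two conditions on $m$, the second being the stronger one.
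\begin{itemize}
\item[(S)] Each point of $\partial\O$ has a neighborhood $U$ such that $m\geq c$ a.e.\ in $U\cap\O$, or $m\leq-c$ a.e.\ in $U\cap\O$, for some $c>0$.
\item[(C)] At each point of $\partial\O$ the function $m$ has a nonzero essential limit.
\end{itemize}
Neither restricts the sign or the regularity of $m$ in the interior. Completeness always means completeness of pairs, as in Definition \ref{defComplete}. The results, stated formally in Section \ref{mainSect}, are as follows.
\begin{enumerate}
\item In $\R^2$, condition (C) implies completeness on \emph{every} bounded open set.
\item In $\R^3$ the same holds for Schr\"odinger potentials of one sign that are bounded away from zero. For such potentials in $\R^2$, condition (C) can be dropped.
\item For both equations, on every bounded open set in $\R^3$, condition (C) for $m+t$ implies completeness for $m+t$, except for a set of $t\in\R$ of Hausdorff dimension zero. There are no exceptions if $\partial\O$ has box dimension two. In $\R^2$ the statement with an exceptional set holds under (S).
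\item For every large $d$ there is a bounded domain in $\R^d$, whose boundary is $C^\infty$ except at one point, on which completeness \emph{fails}. It fails for every constant potential $m\ne0$, and in the Helmholtz case for every small constant $m\neq0$.
\end{enumerate}
We do not know whether the exceptional sets in item 3 are empty. This and two other remaining questions are listed at the end.

\section{Idea of the proof}
\subsection{Generalized eigenstates}
Since $m$ may vanish inside $\O$, we use the system of Sylvester \cite{Syl} and Robbiano \cite{Rob}. Write $\lambda=-k^2$ and $H_\lambda=-\Delta+\lambda$. Let $\varepsilon=\lambda$ in the Helmholtz case and $\varepsilon=-1$ in the Schr\"odinger case. With $p=\varepsilon v$ the problem becomes $B(\lambda)(u,p)=0$, where
\begin{equation}
B(\lambda)(u,p)=\big(H_\lambda u+m(p+\varepsilon u),\ H_\lambda p\big)
\end{equation}
acts from $X=H^2_0(\O)\times L^2(\O)$ to $Y=L^2(\O)\times H^{-2}(\O)$. We have $B(\lambda)=B(0)+\lambda J$ with $J(u,p)=(nu,p)$. Dual pairings $\langle\cdot,\cdot\rangle$ are bilinear, and the unmarked norm of a scalar function is its $L^2$ norm.

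\begin{definition}
\label{defComplete}
The \emph{generalized eigenstates} are the members of finite chains $x_0,x_1,\ldots\in X$ with $B(\lambda_0)x_0=0$ and $B(\lambda_0)x_j+Jx_{j-1}=0$ for some $\lambda_0\in\C$. They are \emph{complete} if their span is dense in $X$.
\end{definition}

If $q=1/m$ is bounded, then $B(\lambda)(u,p)=(f,g)$ is equivalent to
\begin{equation}
\label{elim}
(H_\lambda qH_\lambda+\varepsilon H_\lambda)u=H_\lambda (qf)-g,\qquad p=q(f-H_\lambda u)-\varepsilon u.
\end{equation}
The operator on the left is the pencil of \cite{BP}, and the first components of our chains are its Keldysh chains. So completeness in our sense implies the conclusion of \cite{BP}, even in the norm of $H^2_0(\O)$.

With $h=p+\varepsilon u$ we have
\[
\big\langle B(\lambda)(u,p),(h',u')\big\rangle=\int h'H_\lambda u+hH_\lambda u'+mhh'-\varepsilon uH_\lambda u',
\]
which is symmetric in $(h,u)$ and $(h',u')$. Hence $B(\lambda)$ is invertible as soon as it is bounded below.

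\subsection{Low dimensions}
As in \cite{BP}, a functional that annihilates the eigenstates produces entire functions of order at most $d/2$, and we apply the Phragm\'en--Lindel\"of principle to them. On a smooth domain $B(\lambda)^{-1}$ is controlled on all rays except $\R_-$. We use two substitutes for this. First, $H^2$ functions are continuous when $d\leq3$, and this gives an estimate in a sector wider than a half-plane, on all open sets. Second, for real $\lambda$ the problem is self-adjoint with respect to the shift $t$. Averaging in $t$, in the spirit of Wegner's estimate \cite{Weg}, controls the inverse on $\R_-$ itself. This cuts the remaining sector in two.

\subsection{High dimensions}
The domain is a twisted horn of infinite length, coiled into a bounded set. It has a rotational symmetry of order three. In one symmetry class the twist acts like the imaginary gauge field of Hatano and Nelson \cite{HN}: for a certain range of the spectral parameter, one extra mode decays along the horn. This yields holomorphic families of approximate eigenfunctions, which are so accurate that a maximum principle rules out completeness. An abstract precedent is Hamburger's compact operator whose root vectors are complete while those of its adjoint are not \cite{Ham}. The high dimension provides room for a horn that narrows very slowly.

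\section{Completeness and incompleteness theorems}
\begin{theorem}
\label{denseThm}
Let $0<\theta<\pi$. Assume that $B(\lambda)$ is invertible, with $\norm{B(\lambda)^{-1}}\leq\abs\lambda^N$, for large $\lambda$ with $\abs{\arg\lambda}\leq\theta$. Each of the following implies completeness.
\begin{enumerate}
\item $(\pi-\theta)d<\pi$.
\item $(\pi-\theta)d<2\pi$ and
\begin{equation}
\label{logInt}
\int^\infty \log^+\norm{B(-s^2)^{-1}}\,\frac{ds}{s^2}<\infty .
\end{equation}
\item There is $s>0$ with $(\pi-\theta)s<\pi$ and the following property. For every $\theta'<\pi$ there is $c>0$ such that the mean of $\log^+\norm{B^{-1}}$ over the disc of center $\lambda$ and radius $c\abs\lambda$ is $O(\abs\lambda^{s/2})$ as $\lambda\to\infty$ in $\abs{\arg\lambda}\leq\theta'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Extension by zero to a cube shows that $H^2_0(\O)\hookrightarrow L^2(\O)$ has singular values $O(j^{-2/d})$. So do its transpose, the embedding $X\hookrightarrow Y$, and $J$. Hence $B(\lambda)$ is Fredholm of index zero and its inverse is meromorphic. By Carleman's inequality \cite[XI.9.25]{DS}, the inverse is a quotient of an operator valued and a scalar entire function of order at most $d/2+\eta$, for any $\eta>0$.

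Let $\phi\in X'$ annihilate the generalized eigenstates. The principal parts of $B^{-1}$ take values in their span. Thus for $y\in Y$ the function $F(\lambda)=\phi(B(\lambda)^{-1}y)$ is entire, of order at most $d/2$. It suffices to show that $F=O(\abs\lambda^N)$ at infinity. Indeed, $G(\lambda)=\phi\circ B(\lambda)^{-1}$ is then a polynomial. Since $G(\lambda)B(\lambda)=\phi$, its leading coefficient vanishes on the range of $J$, which is dense. So $G=0$ and $\phi=0$.

In case 1, apply the Phragm\'en--Lindel\"of principle in $\abs{\arg(-\lambda)}\leq\pi-\theta$.

In case 3, subharmonicity gives $\log\abs F\leq C\abs\lambda^{s/2}$ for large $\lambda$ with $\abs{\arg\lambda}\leq\theta'$. Take $\theta'$ close to $\pi$ and apply the principle to $F(\lambda)\exp(-C'(-\lambda)^{s/2})$ in the remaining sector. It follows that $F$ has order at most $s/2$, and we conclude as in case 1.

In case 2, let $P(z)\geq0$ be the Poisson integral in $\Re z>0$ of the boundary values of $\log^+\abs{F(z^2)}$. It converges by \eqref{logInt}. The subharmonic function
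\[
\log\abs{F(z^2)}-P(z)-2N\log\abs{1+z}
\]
is bounded above on the imaginary axis and for $\abs{\arg z}\leq\theta/2$. The two remaining sectors have opening $(\pi-\theta)/2<\pi/d$, so it is bounded above in them too. As $F(z^2)$ is even, $\log^+\abs{F(z^2)}$ has harmonic majorants in two complementary half-planes. By Krein's theorem \cite[Lecture 16]{Lev}, an entire function with this property has exponential type. So $F$ has order at most $1/2$, and we conclude as in case 1.
\end{proof}

For the opposite conclusion let $m\neq0$ be constant, and put
\[
T(\lambda)=H_\lambda(H_\lambda+m\varepsilon):H^2_0(\O)\to H^{-2}(\O).
\]
Fix $\lambda_1\neq0$ and $\rho\geq1$. We write $\lambda=\lambda_1\zeta^{1/\rho}$ and
\[
\mathscr A_a=\{\zeta : a/2<\abs\zeta<2a,\ \abs{\arg\zeta}<\pi\}.
\]

\begin{theorem}
\label{notDenseThm}
There is an absolute constant $A_0$ with the following property. Let $b\geq1$ and $K\geq A_0b$. Suppose that for every large $a$ there is a holomorphic map $\psi_a:\mathscr A_a\to H^2_0(\O)$ such that, for $\zeta\in\mathscr A_a$,
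\begin{enumerate}[(i)]
\item $\norm{\psi_a(\zeta)}\geq e^{-a}$ and $\norm{\psi_a(\zeta)}_{H^2}\leq e^{ba}$,
\item $\norm{T(\lambda)\psi_a(\zeta)}_{H^{-2}}\leq e^{-Ka}$,
\item $\lVert\psi_a(\zeta)-c_a(\zeta)\psi_{\abs\zeta}(\zeta)\rVert_{H^2}\leq e^{-Ka}$ for a number with $\abs{c_a(\zeta)}\leq e^{ba}$.
\end{enumerate}
Then the span of the generalized eigenstates is not dense in $L^2(\O)\times L^2(\O)$.
\end{theorem}
\begin{proof}
Let $(u,p)$ belong to the span, with $\norm u^2+\norm p^2\leq1$. Put
\[
F_a(\zeta)=\int p\,\psi_a(\zeta)-\frac nm\,u\,H_\lambda\psi_a(\zeta),\qquad F(\zeta)=F_{\abs\zeta}(\zeta).
\]
By (i) and (iii) there is $a_0\geq1$, independent of $(u,p)$, such that
\begin{equation}
\label{Fbounds}
\abs{F_a}\leq e^{2ba},\qquad \abs{F_a}\leq e^{ba}\abs F+e^{-Ka/2}\qquad\text{on }\mathscr A_a,\quad a\geq a_0.
\end{equation}
For a chain we have $Jx_j=B(\lambda)\sum_{i\leq j}(\lambda-\lambda_0)^{i-j-1}x_i$. Hence $J(u,p)=B(\lambda)(U,P)$ with $(U,P)$ rational in $\lambda$ and bounded at infinity. Substitution gives $F_a=-m^{-1}\langle T(\lambda)\psi_a,U\rangle$. So $F(\zeta)=O(e^{-K\abs\zeta})$, with a constant that depends on $(u,p)$. We now turn this into a uniform bound.

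Let $1+c_0$ be the mean of $\abs{1+e^{i\vartheta}/3}$ over $\vartheta$, so that $0<c_0<1/3$. Set $A_0=24/c_0$, $A=3b/c_0$ and
\[
\Theta(\zeta)=A(\abs\zeta+2\Re\zeta),\qquad
S=\sup_{\abs\zeta\geq a_0,\ \abs{\arg\zeta}<\pi}\big(\log\abs F+\Theta\big)_+ .
\]
Then $S<\infty$, since $K\geq8A$. By \eqref{Fbounds}, $\log\abs F+\Theta$ is at most $0$ for $\abs{\arg\zeta}\geq5\pi/6$, and at most $S_0=2a_0(2b+3A)$ for $\abs\zeta\leq2a_0$.

Let $\zeta_0$ be any other point and $a=\abs{\zeta_0}$. The disc $\abs{\zeta-\zeta_0}\leq a/3$ lies in $\mathscr A_a$. On it $\Theta\leq4Aa\leq Ka/2$, so $\abs{F_a}\leq2e^{ba+S-\Theta}$. The mean of $\Theta$ over its boundary is $\Theta(\zeta_0)+3ba$. Since $\log\abs{F_a}$ is subharmonic,
\[
\log\abs{F(\zeta_0)}+\Theta(\zeta_0)\leq S+\log2-2ba\leq S-1 .
\]
Therefore $S\leq S_0$, and $\abs{F_a(a)}\leq e^{S_0-3Aa}$ for all $a\geq a_0$. If the span were dense, this would also hold for $u=0$ and $p=\overline{\psi_a(a)}/\norm{\psi_a(a)}$. That contradicts (i) for large $a$.
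\end{proof}

\section{Invertibility in a sector}
For $r>0$ let $\norm u_{2,r}^2=\sum_{j=0}^2r^{2-j}\norm{\nabla^ju}^2$, and let $\norm\cdot_{-2,r}$ be the dual norm. We write $X_r$ and $Y_r$ for $X$ and $Y$ with these norms. Note that $\norm J_{X_r\to Y_r}\leq C/r$.

\begin{lemma}
\label{uniformLemma}
Let $d\leq3$ and let $n_0>0$ be a constant. There is $C$ such that for every open $G\subset\R^d$, every $u\in H^2_0(G)$ and every $\lambda\neq0$ with $\Re\lambda\geq0$,
\[
\norm u_{2,\abs\lambda}\leq C\norm{H_\lambda H_{n_0\lambda}u}_{-2,\abs\lambda},
\]
where the last norm is taken in $H^{-2}(G)$.
\end{lemma}
\begin{proof}
By scaling assume $\abs\lambda=1$. Let $f=H_\lambda H_{n_0\lambda}u$. Then
\[
\norm{\Delta u}^2+(1+n_0)\lambda\norm{\nabla u}^2+n_0\lambda^2\norm u^2=\langle f,\bar u\rangle .
\]
Multiplying by $\bar\lambda$ and taking real parts gives the first of the inequalities
\begin{equation}
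\label{gradEst}
\norm{\nabla u}^2\leq\norm f_{H^{-2}}\norm u_{H^2},\qquad
\norm u_{H^2}^2\leq C\big(\norm u^2+\norm f_{H^{-2}}\norm u_{H^2}\big).
\end{equation}
The second then follows from the identity itself.

Extend $u$ by zero and tile $\R^d$ by closed unit cubes $Q$. The embedding $H^2(Q)\subset C(Q)$ is compact. If $Q\not\subset G$, then $u$ vanishes at a point of $Q$. The inequalities of Ehrling and Poincar\'e give, for any $\eta>0$,
\[
\norm u_{L^2(Q)}\leq\operatorname{osc}_Qu\leq\eta\norm{\nabla^2u}_{L^2(Q)}+C_\eta\norm{\nabla u}_{L^2(Q)}.
\]
If $Q\subset G$, test the equation with $\phi_Q$, the translate into $Q$ of a fixed bump function of integral one. This gives $\abs{\int u\phi_Q}\leq C\abs{\langle f,\phi_Q\rangle}+C\norm{\nabla u}_{L^2(Q)}$. By Poincar\'e's inequality, $\norm u_{L^2(Q)}$ obeys the same bound. The $\phi_Q$ have disjoint supports, so summation yields
\[
\norm u^2\leq2\eta^2\norm u_{H^2}^2+C_\eta\big(\norm{\nabla u}^2+\norm f_{H^{-2}}^2\big).
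\]
Combine this with \eqref{gradEst} and take $\eta$ small.
\end{proof}

We need two elementary facts, in which $\abs\lambda$ is comparable to $r$ and large. For a smooth cutoff $\chi$,
\begin{equation}
\label{commEst}
\norm{[B(\lambda),\chi]}_{X_r\to Y_r}\leq C\big(r^{-1/2}\norm{\nabla\chi}_\infty+r^{-1}\norm{\nabla^2\chi}_\infty\big).
\end{equation}
If $x=(u,p)$ is supported at distance at least $r^{-1/2}$ from $\partial\O$, then
\begin{equation}
\label{interiorEst}
\norm x_{X_r}\leq C_{\theta'}\norm{B(\lambda)x}_{Y_r}\qquad\text{for }\abs{\arg\lambda}\leq\theta'<\pi .
\end{equation}
For the latter, estimate $p$ from the second component by the Fourier transform, and then estimate $u$ by pairing the first component with $\bar u$.

\begin{proposition}
\label{sectorProp}
Under (S), the first assumption of Theorem \ref{denseThm} holds for some $\theta>0$, and $B(\lambda)^{-1}:Y_{\abs\lambda}\to X_{\abs\lambda}$ is uniformly bounded there. Under (C) with $d\leq3$, this holds for some $\theta>\pi/2$.
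\end{proposition}
\begin{proof}
Let $r=\abs\lambda$ be large, with $\lambda>0$ in the first case and $\Re\lambda\geq0$ in the second. We first show that $B(\lambda):X_r\to Y_r$ is uniformly bounded below on $G=U\cap\O$, where $U$ is a small neighborhood of a given boundary point.

In the first case use \eqref{elim}. The quadratic form of the operator is
\[
\int q\abs{H_ru}^2+\varepsilon\int\bar uH_ru,\qquad\text{where}\quad 0\leq r\int\bar uH_ru\leq\norm{H_ru}^2 .
\]
For the Helmholtz equation we have $q\geq c$ on $G$, or else $q\leq-1-c$ on $G$ because $\operatorname{ess\,inf}n>0$. For the Schr\"odinger equation the second term is negligible. So the form has modulus at least $c\norm{H_ru}^2\geq c\norm u_{2,r}^2$.

In the second case replace $m$ by its limit $m_0\neq0$. The bound then follows from \eqref{elim} and Lemma \ref{uniformLemma}, with $n_0=1+m_0$ or $n_0=1$. Its constant does not depend on $U$. If $U$ is small, the error caused by $m-m_0$ is absorbed.

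Take a fixed finite partition of unity on $\overline\O$ subordinate to these neighborhoods and to $\O$. By \eqref{commEst} and \eqref{interiorEst}, the lower bound holds on $\O$. Hence $B(\lambda)$ is invertible. Since $\norm J\leq C/r$, a Neumann series enlarges the range of $\arg\lambda$ by a fixed amount.
\end{proof}

\section{Growth outside the sector}
For $u\in H^2_0(\O)$ and real $\lambda$, Rellich's identity reads
\[
\Re\int H_\lambda u\,\big(x\cdot\nabla\bar u+\tfrac d2\bar u\big)=\norm{\nabla u}^2 .
\]
It gives $\norm{\nabla u}\leq C\norm{H_\lambda u}$. Pairing $H_\lambda u$ with $\bar u$, we then get
\begin{equation}
\label{rellich}
\abs\lambda^{1/2}\norm u+\abs\lambda^{-1/2}\norm u_{H^2}\leq C\norm{H_\lambda u},\qquad\lambda\leq-1 .
\end{equation}

\begin{proposition}
\label{schrProp}
In the Schr\"odinger case, \eqref{logInt} holds if $m\geq c>0$ in $\O$ or $m\leq-c<0$ in $\O$.
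\end{proposition}
\begin{proof}
By \eqref{rellich}, the form $\int q\abs{H_\lambda u}^2-\int\bar uH_\lambda u$ has modulus at least $c\abs\lambda^{-1}\norm u_{H^2}^2$ for large negative $\lambda$. By \eqref{elim}, $B(\lambda)^{-1}$ is polynomially bounded there.
\end{proof}

\begin{proposition}
\label{averageProp}
Let $B_t$ be the operator with coefficient $m+t$. Let $I$ be the set of $t\in\R$ for which $m+t$ satisfies the standing assumptions and (S). Then \eqref{logInt} holds for $B_t$ for all $t\in I$ outside a set of Hausdorff dimension zero.
\end{proposition}
\begin{proof}
Let $\lambda\leq-1$. By \eqref{rellich}, $\mathscr R=H_\lambda H^2_0(\O)$ is closed in $L^2(\O)$. Its orthogonal complement is $\mathscr N=\{v\in L^2:H_\lambda v=0\}$, and $\mathscr N\cap H^2_0=0$. Consider the Krein--von Neumann type extension
\[
K_\lambda(u+v)=H_\lambda u,\qquad u\in H^2_0(\O),\quad v\in\mathscr N .
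\]
It is symmetric. If $K_\lambda^*w=f$, then $f\perp\mathscr N$, so $f=H_\lambda u$ with $u\in H^2_0$, and $w-u\perp\mathscr R$. Thus $K_\lambda$ is self-adjoint, and so is $S_\lambda=-\varepsilon^{-1}K_\lambda-m$. Moreover
\begin{equation}
\label{saForm}
B_t(\lambda)(u,\varepsilon v)=\big(\varepsilon(t-S_\lambda)(u+v),\,0\big).
\end{equation}
Any $p\in L^2$ is $p_0+\varepsilon v$ with $p_0\in\mathscr R$ and $v\in\mathscr N$. Writing $p_0=H_\lambda u_0$, we have $\norm{p_0}^2=\langle H_\lambda p,\bar u_0\rangle$, so $\norm{p_0}\leq C\abs\lambda^{1/2}\norm{H_\lambda p}_{H^{-2}}$. Given $B_t(\lambda)(u,p)$, we can therefore estimate $p_0$, then $u+v$ by \eqref{saForm}, then $H_\lambda u$, and finally $u$ by \eqref{rellich}. For bounded $t$ the result is
\begin{equation}
\label{distEst}
\norm{B_t(\lambda)^{-1}}\leq C\abs\lambda^C\big(1+\dist(t,\spec S_\lambda)^{-1}\big).
\end{equation}

Fix $t_0\in I$ and a point $\lambda'$ at which $B_{t_0}$ is invertible. Let $u+v$ lie in the spectral subspace of $S_\lambda$ for $[t_0-2\eta,t_0+2\eta]$, and let $x=(u,\varepsilon v)$. By \eqref{saForm},
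\[
\norm x_X\leq C\norm{B_{t_0}(\lambda')x}_Y\leq C\eta\norm x_X+C\abs\lambda\norm x_Y .
\]
Fix $\eta$ small, independently of $\lambda$, so that the first term is absorbed. The singular values of $X\hookrightarrow Y$ then show that the subspace has dimension at most $C\abs\lambda^{d/2}$.

Suppose that the Borel set of $t\in[t_0-\eta,t_0+\eta]$ for which \eqref{logInt} fails has positive dimension. By Frostman's lemma it carries a probability measure $\nu$ that gives mass at most $Ch^\alpha$ to intervals of length $h$, for some $\alpha>0$. Then
\[
\nu\{t:\dist(t,\spec S_\lambda)<h\}\leq C\abs\lambda^{d/2}h^\alpha,\qquad h<\eta .
\]
With \eqref{distEst} this gives $\int\log^+\norm{B_t(\lambda)^{-1}}d\nu(t)\leq C\log(2\abs\lambda)$. By Tonelli's theorem \eqref{logInt} holds for $\nu$-almost every $t$, a contradiction. Countably many such intervals cover $I$.
\end{proof}

\begin{proposition}
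\label{boxProp}
Assume (S), and that $\partial\O$ can be covered by $O(h^{-s})$ cubes of side $h$ as $h\to0$, where $s>0$. Then the mean value bound in case 3 of Theorem \ref{denseThm} holds with this $s$.
\end{proposition}
\begin{proof}
Let $r=\abs\lambda$, and use the norms of $X_r$ and $Y_r$. This changes $\log^+\norm{B^{-1}}$ by $O(\log r)$. Let $\chi$ be a cutoff on the scale $Lr^{-1/2}$ that vanishes within distance $Lr^{-1/2}$ of $\partial\O$ and equals one beyond distance $3Lr^{-1/2}$. Let $\abs{\lambda'}=r$ and $\abs{\arg\lambda'}\leq\theta'$. By Proposition \ref{sectorProp}, \eqref{commEst} and \eqref{interiorEst},
\[
\norm x\leq C\norm{B(r)x}\leq C\norm{B(\lambda')x}+CL^{-1}\norm x+C\norm{rJ(1-\chi)x}.
\]
Fix $L$ large. Averaging over cubes whose side is a small multiple of $r^{-1/2}$ approximates $rJ(1-\chi)$, to any fixed accuracy, by an operator of rank $N=O(r^{s/2})$. So $B(\lambda')$ is uniformly bounded below on a subspace of codimension at most $N$.

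Since the index is zero, the polar decomposition gives a uniformly bounded $Q$ of rank at most $N$ such that $B+Q$ has a uniformly bounded inverse at $\lambda'$. The same then holds on a disc of radius $4cr$ about $\lambda'$, with $c>0$ fixed. On that disc $f=\det(\Id-(B+Q)^{-1}Q)$ is holomorphic and
\[
\abs f\leq C^N,\qquad\norm{B^{-1}}\leq C^N/\abs f .
\]
Where two discs overlap, the quotient of their determinants has the form $\det((B+Q')^{-1}(B+Q))$. Its modulus lies between $C^{-N}$ and $C^N$.

Join $r$ to $\lambda$ by boundedly many centers, consecutive ones at distance at most $cr$. At the first take $Q=0$ and $f=1$. By induction and the three circles theorem, each $\abs f$ is at least $C^{-N}$ at some point within distance $cr$ of its center. Apply the sub-mean value inequality to the last $\log\abs f$, on the disc of radius $2cr$ about that point. It shows that the nonnegative function $\log(C^N/\abs f)$ has mean $O(N)$ on the disc of radius $cr$ about $\lambda$.
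\end{proof}

\section{The cross-section}
We now begin the construction of the counterexample. We use the following consequence of the theory of Agranovich and Vishik \cite{AV}; their conditions are verified for $H_z^2$ in \cite[Section 5]{BP}.

\begin{lemma}
\label{AVlemma}
Let $G$ be a smooth bounded domain and $\theta<\pi$. For large $z$ with $\abs{\arg z}\leq\theta$, the operator $H_z^2:H^2_0(G)\to H^{-2}(G)$ has an inverse that is uniformly bounded in the norms $\norm\cdot_{\pm2,\abs z}$. In a half-space this holds for all $z\neq0$ in the sector.
\end{lemma}
The cited theory gives the estimate from $L^2$ to $H^4\cap H^2_0$. The form above follows by duality and interpolation.

From now on $k=\sqrt z$, with $\Re k>0$. In $\R^3$ the kernels of $H_z^{-2}$ and $H_z^{-3}$ are, as functions of the distance $r$,
\begin{equation}
\label{kernels}
G_2=\frac{e^{-kr}}{8\pi k},\qquad G_3=\frac{(1+kr)e^{-kr}}{32\pi k^3}.
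\end{equation}
We also recall that a distribution in $H^{-2}(\R^3)$ supported at a point is a multiple of the Dirac mass.

\begin{lemma}
\label{liouville}
Let $z\notin(-\infty,0]$. Let $F\subset\R^3$ be empty, a point, a closed ball or a closed half-space. Suppose that $U$ has uniformly bounded $H^2$ norms on unit balls, vanishes on $F$, and solves $H_z^2U=0$ outside $F$. Then $U=0$.
\end{lemma}
\begin{proof}
For a half-space, the invertibility in Lemma \ref{AVlemma} survives conjugation by $\exp(-\eta\sqrt{1+\abs x^2})$ for small $\eta>0$. This gives $U=0$.

In the other cases $U=G_2*H_z^2U$ decays exponentially. This settles the empty set. It also settles the point, since $G_2(0)\neq0$.

If $F$ is a ball, scale it to the unit ball. The spherical harmonic components of $H_zU$ have radial parts proportional to $r^{-1/2}K_\nu(kr)$, with $\nu$ a positive half-integer. The integral of $H_zU$ against any decaying solution of $H_zv=0$ is zero. So it suffices to show that
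\[
\int_1^\infty K_\nu(kr)^2\,r\,dr=\frac{K_\nu(k)^2g'(k)}{2k},\qquad g(k)=-\frac{kK_\nu'(k)}{K_\nu(k)},
\]
does not vanish; the identity follows from Green's formula. The function $K_\nu$ has no zeros in $\Re k\geq0$ \cite[15.7]{Wat}. Hence $g$ is rational with no poles there, and $g'\to1$ at infinity. For $t>0$ the Wronskian relation gives
\[
\Im g(it)=\frac{2}{\pi\,(J_\nu(t)^2+Y_\nu(t)^2)},
\]
which is increasing \cite[13.74]{Wat}. Therefore $\Re g'\geq0$ on the imaginary axis, and $\Re g'>0$ in $\Re k>0$. So $H_zU=0$ in $\R^3$, and $U=0$.
\end{proof}

Write the points of $\R^3$ as $(y,s)\in\C\times\R$, and let $\partial_\vartheta$ be the angular derivative in $y$. Let $\omega=e^{2\pi i/3}$. A function is \emph{of type $\omega$} if $u(\omega y,s)=\omega u(y,s)$. Put
\[
W=\{z:\abs z\geq1/4,\ 0\leq\arg z\leq11\pi/12\}.
\]

\begin{proposition}
\label{sectionProp}
There are a smooth bounded connected domain $\Sigma\subset\R^3$, invariant under $y\mapsto\omega y$ and $y\mapsto\bar y$, and an interior point $z_0$ of $W$ with $\Im z_0>1/4$, such that the following holds. On functions of type $\omega$, the operator $H_z^2:H^2_0(\Sigma)\to H^{-2}(\Sigma)$ is invertible for $z\in W\setminus\{z_0\}$. At $z_0$ its kernel is spanned by one function $u_+$. With $u_-(y,s)=u_+(\bar y,s)$,
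\begin{equation}
\label{muDef}
\int u_+H_{z_0}u_-\neq0,\qquad \Re\mu>0,\quad\text{where}\quad\mu=\frac{\int\partial_\vartheta u_+\,H_{z_0}u_-}{\int u_+\,H_{z_0}u_-}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: six points.} Let $\Pi=\{(4\omega^j/\sqrt3,\pm3/2):j=0,1,2\}$. These are the vertices of a triangular prism with vertical edges $3$, horizontal edges $4$ and face diagonals $5$. The kernel of $H_z^2$ on $H^2_0(\R^3\setminus\Pi)$ consists of the sums $\sum_{P\in\Pi}c_PG_2(\cdot-P)$ that vanish on $\Pi$. So it is given by the kernel of the matrix $(e^{-k\abs{P-P'}})$.

Put $\beta=e^{-k}$. On vectors of type $\omega$ that are even, respectively odd, in $s$, this matrix acts as
\[
Q_\pm(\beta)=1-\beta^4\pm(\beta^3-\beta^5)=(1-\beta^2)(1+\beta^2\pm\beta^3).
\]
The zeros of $Q_+Q_-$ in $\abs\beta<1$ are simple. They are $\pm\beta_0$ and $\pm\bar\beta_0$, where $\beta_0\approx0.2328-0.7926\,i$ is a zero of $Q_+$. Thus $k\in k_0+i\pi\Z$ or $k\in\bar k_0+i\pi\Z$, with $k_0\approx0.1911+1.2851\,i$. We have $\arg k_0^2\approx163.1^\circ$ and $\Im k_0^2\approx0.49$, while the next smallest positive argument of $k^2$ is about $168.2^\circ$. Since $11\pi/12=165^\circ$, the only zero in $W$ is $z=k_0^2$.

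For this zero $u_\pm=\sum_Pe^{\pm i\vartheta_P}G_2(\cdot-P)$, where $\vartheta_P$ is the polar angle of $P$. Let $\alpha=\vartheta_P-\vartheta_{P'}$ and $r=\abs{P-P'}$. We have $r\,\partial_\vartheta r=\frac{16}3\sin\alpha$. By \eqref{kernels}, the denominator and the numerator of $\mu$ are $6/(32\pi k_0^3)$ times
\begin{gather*}
\sum_{P'}e^{-i\alpha}(1+k_0r)\beta_0^r=k_0\beta_0Q_+'(\beta_0)\neq0,\\
-\tfrac{16}3k_0^2\sum_{P'}e^{-i\alpha}\beta_0^r\sin\alpha=8ik_0^2(\beta_0^4+\beta_0^5),
\end{gather*}
respectively. Therefore
\[
\mu=\frac{8ik_0\beta_0^2}{(1-\beta_0)(2+3\beta_0)}\approx1.68+0.60\,i .
\]

\emph{Step 2: an outer wall.} Let $\mathbb B_R$ be the ball of large radius $R$ about the origin. By scaling, Lemma \ref{AVlemma} applies in $\mathbb B_R$ uniformly for all $z\in W$. Cut off $G_2(\cdot-P)$ near the wall and correct the error. This shows that the Green function of $H_z^2$ in $\mathbb B_R$ with pole $P$ differs from $G_2(\cdot-P)$ by $O(e^{-cR\abs k})$ in $H^2(\mathbb B_R)$.

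The $2\times2$ determinant for $\mathbb B_R\setminus\Pi$ therefore converges to $Q_+Q_-$ uniformly on $W$. The limit tends to $1$ at infinity. By Hurwitz's theorem, for large $R$ there is exactly one zero in $W$, and it is simple and tends to $k_0^2$. The eigenfunctions can be normalized so that the two integrals in \eqref{muDef} converge, because $G_2$ decays exponentially and the correction is exponentially small. Fix $R$ so large that all assertions except smoothness hold for $\mathbb B_R\setminus\Pi$.

\emph{Step 3: smoothing.} Let $\Sigma_h$ be $\mathbb B_R$ minus the closed balls of radius $h$ about the points of $\Pi$. Give $H^2_0(\mathbb B_R\setminus\Pi)$ the norm $\norm{\Delta u}$. Then $H_z^2$ is represented by $\Id+\mathscr K(z)$, where $\mathscr K$ is a polynomial with compact coefficients. The orthogonal projections $P_h$ onto $H^2_0(\Sigma_h)$ tend strongly to $\Id$ as $h\to0$. Hence $P_h\mathscr K(z)P_h\to\mathscr K(z)$ in norm, locally uniformly.

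The eigenvalue of Step 2 is algebraically simple, by the first part of \eqref{muDef}. By the operator version of Rouch\'e's theorem \cite{GS}, it persists as a simple eigenvalue for $\Sigma_h$. For small $h$ it is the only one in any given compact part of $W$. The eigenfunctions converge in $H^2$ after normalization, so \eqref{muDef} persists.

It remains to exclude eigenvalues $z_j\in W$ for $\Sigma_{h_j}$ with $h_j\to0$ and $\abs{z_j}\to\infty$. Normalize the eigenfunctions, extended by zero, to have maximum modulus one. Translate a maximum point to the origin and dilate by $\abs{z_j}^{1/2}$. Testing the equation with $\chi^4\bar u$, for cutoffs $\chi$, bounds the $H^2$ norms on unit balls uniformly. Along a subsequence, $z_j/\abs{z_j}$ converges and the functions converge locally uniformly to some $U$ with $\abs{U(0)}=1$. The components of the dilated complements move infinitely far apart, so we may assume that the complements converge to one of the sets $F$ in Lemma \ref{liouville}. That lemma gives $U=0$, a contradiction. We take $\Sigma=\Sigma_h$ with $h$ small.
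\end{proof}

\section{The twisted waveguide}
For a large integer $D$ let
\[
\Sigma^D=\{(y,y')\in\C\times\R^D:(y,\abs{y'}-D^2)\in\Sigma\}.
\]
On the cylinder $\R\times\Sigma^D$, with axial variable $x$, consider
\[
\Delta_\tau=(\partial_x-\tau\partial_\vartheta)^2+\Delta_y+\Delta_{y'},\qquad T_z=(-\Delta_\tau+z)^2 .
\]
The operator $\Delta_\tau$ is the pullback of the Laplacian by $(x,y,y')\mapsto(x,e^{i\tau x}y,y')$.

For a Lipschitz function $\Psi(x)$, let $\E_\Psi$ be the completion of the test functions of type $\omega$ in the norm
\begin{equation}
\label{weightNorm}
\Big(\sum_{j=0}^2\big\lVert e^{-\Psi}\abs z^{1-j/2}\nabla^ju\big\rVert^2\Big)^{1/2}.
\end{equation}
Let $\F_\Psi$ be the dual of the corresponding space with weight $-\Psi$ and type $\bar\omega$. When $T_z:\E_{\gamma x}\to\F_{\gamma x}$ is invertible, we call its inverse $R_\gamma$.

\begin{proposition}
\label{guideProp}
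There are $\tau\in\R$, $z_*\notin(-\infty,0]$, numbers $1<t_3<t_2<t_1$ and $c,\eta\in(0,1)$ such that the following holds for all large $D$, with $\delta=D^{-4}$. Write $z=te^{i\theta}z_*$, where $t\geq t_3-\eta$ and $\abs\theta\leq\eta$. For $t\leq t_1+\eta$ there is a solution $e_z=e^{\kappa_0(z)x}\phi_z$ of $T_ze_z=0$, continuous in $z$, with $\phi_z\in H^2_0(\Sigma^D)$ of type $\omega$ and $\abs{\Re\kappa_0}\leq1/2$. Moreover:
\begin{enumerate}
\item If $t\geq t_1-\eta$, then $R_0$ exists.
\item If $t\leq t_1+\eta$, then $R_\gamma$ exists for $\gamma=\Re\kappa_0(z)+j\delta$, $j=1,2$.
\item If $t\leq t_2$, then $\Re\kappa_0(z)\leq-c$.
\item If $\abs{t-t_1}\leq\eta$, then $\Re\kappa_0(z)\geq c$. For $\gamma$ as in item 2 and $f$ of bounded support in $x$, the function $(R_\gamma-R_0)f$ is a multiple of $e_z$. There is a bounded functional $\Lambda$ on $L^2((0,1)\times\Sigma^D)$ with $\abs{\Lambda e_z}\geq1$ for all these $z$.
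\end{enumerate}
For fixed $D$ the inverses are bounded uniformly in $z$.
\end{proposition}
\begin{proof}
Take the Fourier--Laplace transform in $x$, expand in spherical harmonics of degree $l$ in $y'$, and conjugate by $\abs{y'}^{(D-1)/2}$. Then $T_z$ becomes the family
\[
\widehat T=\big(-\Delta_{y,s}-(\kappa-\tau\partial_\vartheta)^2+z+E(1+\sigma s)^{-2}\big)^2:H^2_0(\Sigma)\to H^{-2}(\Sigma)
\]
on functions of type $\omega$, where
\[
\sigma=D^{-2},\qquad E=E_l=D^{-4}\big(l+\tfrac{D-1}2\big)\big(l+\tfrac{D-3}2\big).
\]
Note that $E_0\to0$ as $D\to\infty$, and $E_1-E_0=(D-1)\delta$. By Plancherel's theorem, $R_\gamma$ exists if $\widehat T^{-1}$ is uniformly bounded for $\Re\kappa=\gamma$ and all $l$, in the norms $\norm\cdot_{\pm2,r}$ with $r=\abs z+\abs\kappa^2+E$. For the moment we treat $E\geq0$ and $\sigma$ as free parameters.

\emph{Near $z_0$.} For $\tau=\sigma=0$ we have $\widehat T=H^2_{z+E-\kappa^2}$. The kernel of $H_{z_0}^2$ is spanned by $u_+$, and that of its transpose by $u_-$. We use the first part of \eqref{muDef} and the Lyapunov--Schmidt reduction. They give a small $\eta_0>0$ such that, for small $\tau,\sigma$ and near
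\[
\mathscr U=\{(z,\kappa,E):\abs{z-z_0}+E\leq\eta_0^2/4,\ \abs\kappa\leq\eta_0\},
\]
$\widehat T$ equals $(z-Z(\kappa,\tau,E,\sigma))\oplus\Id$ up to invertible holomorphic factors. Here $Z$ is a holomorphic scalar function. For $\sigma=0$ it has the form $Z_\tau(\kappa)-E$, and $Z_0(\kappa)=z_0+\kappa^2$.

At $\tau=\sigma=E=0$ and $z=z_0+\kappa^2$ we have $\partial_\tau\widehat T=4\kappa H_{z_0}\partial_\vartheta$ and $\partial_z\widehat T=2H_{z_0}$. First order perturbation theory gives
\[
Z_\tau(\kappa)=z_0+\kappa^2-2\tau\mu\kappa+O(\tau^2).
\]
So $Z_\tau$ has a critical point $\kappa_\tau=\tau\mu+O(\tau^2)$, with critical value $z_\tau=z_0+O(\tau^2)$. The solutions of $Z_\tau(\kappa)=z_\tau+\nu^2$ are $\kappa=g_\tau(\pm\nu)$, where $g_\tau$ is holomorphic, $g_\tau(0)=\kappa_\tau$, and $g_\tau'\to1$ uniformly as $\tau\to0$.

\emph{Away from $z_0$.} Let $\tau=\sigma=0$, $\kappa=i\xi$ and $z=tz_0$ with $t\geq1$. Then $z+E+\xi^2$ lies in $W$, has modulus comparable to $r$, and equals $z_0$ only if $t=1$ and $E=\xi=0$. By Proposition \ref{sectionProp} and Lemma \ref{AVlemma}, $\widehat T^{-1}$ is uniformly bounded outside any neighborhood of this point. A Neumann series gives $\eta_1>0$ such that $\widehat T^{-1}$ is uniformly bounded outside $\mathscr U$ whenever
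\begin{equation}
\label{farRange}
\abs\tau,\ \abs\sigma,\ \abs{\Re\kappa},\ \abs{\arg(z/z_0)}\leq\eta_1,\qquad\abs z\geq\abs{z_0}-\eta_1 .
\end{equation}

\emph{The two roots.} Take $\tau<0$ small, so that $\Re\kappa_\tau<0$ by \eqref{muDef}, and put $z_*=z_\tau$. For $\sigma=0$ and $z=tz_*$ with $t>1$, the singular values of $\kappa$ in $\mathscr U$ are the simple roots
\[
\kappa_\pm=g_\tau(\pm\nu),\qquad\nu=\sqrt{(t-1)z_*+E},\qquad0\leq\arg\nu\leq11\pi/24 .
\]
Since $g_\tau'$ is close to $1$,
\begin{equation}
\label{rootOrder}
\Re\kappa_-<\Re\kappa_\tau<\Re\kappa_+,\qquad\partial_E\Re\kappa_+>0,\qquad\partial_t\Re\kappa_+>0 .
\end{equation}
At $E=0$, $\Re\kappa_+$ changes sign at some $t=1+O(\tau^2)$. Fix $\tau$, and choose $1<t_3<t_2<t_1$ with the change of sign between $t_2$ and $t_1$. We can do this so that, for $t_3\leq t\leq t_1$ and $E=0$, the point $(z,\kappa_+,0)$ satisfies the inequalities defining $\mathscr U$ strictly and $\abs{\Re\kappa_+}<\min(\eta_1,1)/2$.

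The parameters in $\mathscr U$ with $z=tz_*$ and $t\geq t_3$ form a compact set on which $\nu\neq0$. Hence the simplicity of the roots, the inequalities \eqref{rootOrder} and the signs just chosen persist, with uniform margins, for small $\sigma$ and small $\eta$.

Let $\kappa_0(z)$ be $\kappa_+$ at $E=E_0$ and $\sigma=D^{-2}$, and let $\phi_z$ be the corresponding null vector. This gives item 3 and the first claim in item 4. For $t\geq t_1-\eta$ we have $\Re\kappa_-<0<\Re\kappa_+$ for all $E$, which together with \eqref{farRange} gives item 1.

For $l\geq1$ and large $D$, \eqref{rootOrder} gives
\[
\Re\kappa_+(E_l)\geq\Re\kappa_0+c(D-1)\delta>\Re\kappa_0+3\delta .
\]
So the only singularity in the strip $\min(0,\Re\kappa_0)\leq\Re\kappa\leq\Re\kappa_0+3\delta$ is $\kappa=\kappa_0$, $l=0$. It is a simple pole of $\widehat T^{-1}$, whose residue has range $\C\phi_z$. This gives item 2. Shifting the contour, as in \cite{AN}, gives the formula in item 4.

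Finally, let $\Lambda$ be a multiple of the inner product with $e_{t_1z_*}$ over $0<x<1$. The null vectors in $L^2(\Sigma)$ are continuous in $(z,E,\sigma)$, so this works if $\eta$ is small.
\end{proof}

\section{The coiled horn}
Let $N=\lfloor(D+1)/2\rfloor$, $\alpha=1/(N+2)$ and $\rho=1/(6\alpha)\geq D/12$. Define
\[
\Gamma(x)=x^{-\alpha}\big(e^{ix^\alpha},e^{ix^{2\alpha}},\ldots,e^{ix^{N\alpha}}\big)\in\C^N\subset\R^{D+1},\qquad h(x)=N\alpha\,x^{-3\alpha}.
\]
As $x\to\infty$ we have $\abs{\Gamma'}/h\to1$. The higher derivatives of $\Gamma$ and the derivatives of $h$ are $o(h)$. Let $\mathbf n(x):\R^D\to\Gamma'(x)^\perp$ be isometries obtained by parallel transport in the normal bundle. Then $\mathbf n',\mathbf n''\to0$. Put
\[
\Phi(x,y,y')=\big(\Gamma(x)+h(x)\mathbf n(x)y',\ h(x)e^{i\tau x}y\big)\in\R^{D+1}\times\C .
\]
As $x_0\to\infty$, up to rigid motions,
\begin{equation}
\label{straight}
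h(x_0)^{-1}\Phi(x_0+x,y,y')\longrightarrow(x,y',e^{i\tau x}y)\quad\text{in $C^2$ on compact sets.}
\end{equation}

\begin{lemma}
Let $\mathbb B\subset\C\times\R^D$ be a ball about the origin containing the closure of $\Sigma^D$. For large $x_1$, the map $\Phi$ embeds $(x_1,\infty)\times\mathbb B$.
\end{lemma}
\begin{proof}
By \eqref{straight}, $\Phi$ is an embedding on any piece of fixed length that is far enough out. So it suffices to bound $x'-x$ when two points with axial coordinates $x\leq x'$ have the same image. In that case $\abs{\Gamma(x)-\Gamma(x')}\leq Cx^{-3\alpha}$. Comparing first moduli and then components gives
\[
x'-x\leq Cx^{1-2\alpha},\qquad\big|e^{ix^{j\alpha}}-e^{i(x')^{j\alpha}}\big|\leq Cx^{-2\alpha}\quad(1\leq j\leq N).
\]
Suppose that $x'-x\leq Cx^{1-(j+1)\alpha}$, which holds for $j=1$. Then $(x')^{j\alpha}-x^{j\alpha}=O(x^{-\alpha})$ is less than $\pi$, so it is in fact $O(x^{-2\alpha})$. Hence $x'-x\leq Cx^{1-(j+2)\alpha}$. For $j=N$ this says $x'-x\leq C$.
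\end{proof}

Close off the half-cylinder $\{x>x_1+1\}\times\Sigma^D$ by a smooth cap in $(x_1,x_1+1]\times\Sigma^D$ that is invariant under $y\mapsto\omega y$. Call the resulting domain $\mathscr Z$, and let
\begin{equation}
\label{hornDef}
\O=\Phi(\mathscr Z)\subset\R^{D+3}.
\end{equation}
This is a bounded connected open set. Its boundary is smooth except at the origin.

We transfer $T(\lambda)$ to $\mathscr Z$, multiplying test functions by $h^{4-d}$, where $d=D+3$. Its bilinear form becomes
\begin{equation}
\label{pulledBack}
\int_{\mathscr Z}\mathsf j\,\big(-\Delta_1+(1+m')z(x)\big)u\;\big(-\Delta_2+z(x)\big)\varphi,
\end{equation}
with $z(x)=\lambda h(x)^2$ and $m'=m\varepsilon/\lambda$. Here $\mathsf j$, $\Delta_1$ and $\Delta_2$ do not depend on $\lambda$ or $m$, and are invariant under $y\mapsto\omega y$. By \eqref{straight}, $\mathsf j\to1$ and the coefficients of $\Delta_1,\Delta_2$ tend to those of $\Delta_\tau$ as $x\to\infty$. Note that $m'=m$ in the Helmholtz case and $m'=-m/\lambda$ in the Schr\"odinger case.

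Put $\lambda=\lambda_1\zeta^{1/\rho}$ with $\lambda_1=t_1z_*/(N\alpha)^2$, so that $z(x)=t_1z_*(\zeta/x)^{1/\rho}$. Let
\[
M=(t_1/t_3)^\rho,\qquad M_1=2(t_1/t_2)^\rho .
\]
The $t_j$ do not depend on $D$, and therefore
\begin{equation}
\label{bigRatio}
\delta M/M_1\to\infty\quad\text{as }D\to\infty .
\end{equation}
We fix $D$ large. From here on constants may depend on $D$, but not on $a$ or $\zeta$.

For $\zeta\in\mathscr A_a$ let $z_a(x)=z(\min(x,Ma))$. Let $\T_a$ be the operator \eqref{pulledBack} with $z_a$ in place of $z$. Since $\rho$ is large, the values of $z_a$ lie in the range of Proposition \ref{guideProp}. They have $t\geq t_1-\eta$ for $x\leq a$, $t\leq t_1+\eta$ for $x\geq a$, and $t\leq t_2$ for $x\geq M_1a$. For $j=1,2$ define
\[
\Psi^a_j(x)=\int_a^{\max(x,a)}\big(\Re\kappa_0(z_a(x'))+j\delta\big)\,dx' .
\]
The slope has modulus at most $1$, and it is at most $-c/2$ for $x\geq M_1a$. Thus
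\begin{equation}
\label{weightBound}
\Psi^a_j(x)\leq2M_1a-cx/2 .
\end{equation}
We define $\E_\Psi$ and $\F_\Psi$ on $\mathscr Z$ by \eqref{weightNorm} with $z=z_a(x)$. Let $\Lambda_a$ be the translate of $\Lambda$ to $a<x<a+1$.

\begin{lemma}
\label{grushin}
There is $m_0>0$ such that for $\abs{m'}<m_0$, large $a$, $\zeta\in\mathscr A_a$ and $\Psi\in\{\Psi^a_1,\Psi^a_2\}$, the map
\[
(\T_a,\Lambda_a):\E_\Psi\to\F_\Psi\times\C
\]
is an isomorphism with uniformly bounded inverse.
\end{lemma}
\begin{proof}
First consider the whole cylinder, the constant $z=z(a)$, and the weight $\gamma(x-a)_+$, where $\gamma=\Re\kappa_0(z)+j\delta$. Let $\chi_-+\chi_+=1$, where $\chi_+$ rises from $0$ to $1$ near $a$. Then $R_0\chi_-+R_\gamma\chi_+$ is a bounded right inverse of $T_z$. If $T_zu=0$, then $f=T_z\chi_+u$ has bounded support, $\chi_+u=R_\gamma f$ and $\chi_-u=-R_0f$. By item 4 of Proposition \ref{guideProp}, the kernel is spanned by the translate $e=e_z(\cdot-a)$. This function has uniformly bounded norm, since $c\leq\Re\kappa_0\leq\gamma-\delta$. Consequently
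\begin{equation}
\label{kinkEst}
\norm u_\E\leq C\big(\norm{T_zu}_\F+\abs{\Lambda_au}\big).
\end{equation}

Let $L$ and $x_2$ be large. Choose a partition $\sum\chi_i(x)^2=1$ of bounded overlap, with $\abs{\chi_i'}+\abs{\chi_i''}\leq C/L$, as follows. One function, $\chi_*$, is supported in $x\leq x_2+2L$. The others are supported in intervals of length at most $2L$ in $x\geq x_2$. Only the interval of $\chi_0$ meets $[a-1,a+1]$. To each piece we attach an operator $T_i$, a weight, and a right inverse $G_i$.
\begin{itemize}
\item For $\chi_0$ use the model above.
\item For $i\neq0,*$, freeze $z_a$ and the slope of $\Psi$ at a point of the interval. Items 1 and 2 of Proposition \ref{guideProp} give a two-sided inverse.
\item For $\chi_*$, cap off the horn symmetrically beyond $x_2+3L$. Use $H_\lambda^2$ on this fixed smooth domain. Lemma \ref{AVlemma} gives a two-sided inverse for large $a$.
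\end{itemize}

For $i\ne*$ the bounds for the models do not depend on $L$ or $x_2$. On the $i$th interval, the model weight differs from $\Psi$ by at most $1$ once $a$ is large. There $\T_a-T_i$ has arbitrarily small norm if $x_2$ is large and $m_0$ is small. The commutators with $\chi_i$ have norm $O(1/L)$. For $i=*$ the bounds may depend on $L$ and $x_2$, but the commutator is $O(\abs\lambda^{-1/2})$ and $\T_a-T_*=O(\abs{m'})$.

Choose $L$, then $x_2$, then $m_0$, and finally a lower bound for $a$. Apply the model estimates to $\chi_iu$, sum the squares and absorb the errors. This gives \eqref{kinkEst} for $\T_a$ on $\mathscr Z$, with the weight $\Psi$. Also
\[
\T_a\sum\chi_iG_i\chi_i=\Id+\sum\big([\T_a,\chi_i]+\chi_i(\T_a-T_i)\big)G_i\chi_i ,
\]
and the last sum has norm less than $1/2$. So $\T_a$ is surjective.

It remains to find a null vector on which $\Lambda_a$ does not vanish. Subtract a multiple of $e$ from $G_0$ to arrange $\Lambda_aG_0=0$; this can be done before the constants are chosen. Then the right inverse $G$ of $\T_a$ just constructed satisfies $\Lambda_aG=0$. The function $u=\chi_0e-G\T_a(\chi_0e)$ has $\T_au=0$ and $\Lambda_au=\Lambda_ae\neq0$.
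\end{proof}

\begin{proposition}
\label{quasiProp}
Let $m\neq0$ be constant, with $\abs m<m_0$ in the Helmholtz case. Then the domain \eqref{hornDef} satisfies the assumptions of Theorem \ref{notDenseThm}, with $b=3M_1$ and $K=\delta M/4$.
\end{proposition}
\begin{proof}
By \eqref{bigRatio} we have $K\geq A_0b$. For large $a$ we have $\abs{m'}<m_0$, so Lemma \ref{grushin} gives $U_a=U_a(\zeta)$ with
\[
\T_aU_a=0,\qquad\Lambda_aU_a=1,\qquad\norm{U_a}_{\E_{\Psi_1^a}}\leq C .
\]
It is the only solution in the larger space $\E_{\Psi_2^a}$.

To see that $U_a$ is holomorphic in $\zeta$, fix $\zeta_0$ and keep its weight $\Psi^a_1$. A Neumann series gives a holomorphic solution for $\zeta$ near $\zeta_0$. For such $\zeta$, the weight $\Psi_2^a$ of $\zeta$ dominates the weight $\Psi_1^a$ of $\zeta_0$. By uniqueness this solution is $U_a(\zeta)$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
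\[
\psi_a=\big(\chi(x-Ma)\,U_a\big)\circ\Phi^{-1}\in H^2_0(\O).
\]
On $x\leq2Ma$, passing between unweighted norms on $\mathscr Z$ and on $\O$ costs only a power of $a$. So (i) follows from $\Lambda_aU_a=1$ and \eqref{weightBound}.

On $x\leq Ma$ the operator $\T_a$ is the pullback of $T(\lambda)$. Hence $T(\lambda)\psi_a$ is a commutator term supported in $Ma-1\leq x\leq Ma$. By \eqref{weightBound} its norm is at most $a^C\exp(2M_1a-cMa/2)$. This gives (ii).

For (iii) let $a'=\abs\zeta$ and $c_a=\Lambda_{a'}U_a=O(e^a)$. On $x\leq Ma/2$ the operators $\T_a$ and $\T_{a'}$ agree, and $|\Psi^a_1-\Psi^{a'}_1|\leq a$. So on this set $U_a-c_aU_{a'}$ is a solution whose norm with weight $\Psi_1^{a'}$ is $O(e^a)$. Put
\[
U=\chi(x-Ma/2)\,(U_a-c_aU_{a'}).
\]
Then $\Lambda_{a'}U=0$, and $\T_{a'}U$ is supported where $\Psi_2^{a'}-\Psi_1^{a'}\geq\delta(Ma/2-3a)$. By Lemma \ref{grushin}, the norm of $U$ with weight $\Psi_2^{a'}$ is at most $C\exp(4a-\delta Ma/2)$. By \eqref{weightBound}, its unweighted norm is at most
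\[
C\exp(4a+4M_1a-\delta Ma/2).
\]
On $x\geq Ma/2-1$, \eqref{weightBound} bounds the unweighted norms of both $U_a$ and $c_aU_{a'}$ by $C\exp(a+4M_1a-cMa/4)$. In view of \eqref{bigRatio}, these two bounds give (iii).
\end{proof}

\section{Results for the Helmholtz and Schr\"odinger equations}
\label{mainSect}
\begin{theorem}
\label{mainThm}
Let $\O\subset\R^d$ be a bounded open set. The generalized eigenstates are complete in $H^2_0(\O)\times L^2(\O)$ in each of the following cases.
\begin{enumerate}[a)]
\item $d=2$ and (C) holds, for either equation.
\item The equation is Schr\"odinger's, $m\geq c>0$ in $\O$ or $m\leq-c<0$ in $\O$, and either $d=2$, or $d=3$ and (C) holds.
\item $d=3$, (C) holds and $\partial\O$ has upper box dimension $2$, for either equation.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{sectorProp} gives $\theta>0$ in all cases, and $\theta>\pi/2$ under (C). We apply Theorem \ref{denseThm}. For a) use case 1. For b) use case 2 and Proposition \ref{schrProp}. For c) choose $s>2$ with $(\pi-\theta)s<\pi$, and use case 3 and Proposition \ref{boxProp}.
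\end{proof}

\begin{theorem}
\label{genericThm}
Let $\O\subset\R^d$ be a bounded open set, $d\in\{2,3\}$, and consider either equation. Let $I$ be the set of $t\in\R$ for which $m+t$ satisfies the standing assumptions, together with (S) if $d=2$ and (C) if $d=3$. Then the generalized eigenstates for $m+t$ are complete for all $t\in I$ outside a set of Hausdorff dimension zero.
\end{theorem}
\begin{proof}
Combine Propositions \ref{sectorProp} and \ref{averageProp} with case 2 of Theorem \ref{denseThm}.
\end{proof}

\begin{theorem}
\label{counterThm}
For every sufficiently large $d$ there are a bounded connected open set $\O\subset\R^d$, whose boundary is $C^\infty$ except at one point, and $m_0\in(0,1)$ with the following property. Let $m\neq0$ be a real constant, with $\abs m<m_0$ in the Helmholtz case. Then the transmission eigenvalues are discrete, but the generalized eigenstates are not complete. Their span is not even dense in $L^2(\O)\times L^2(\O)$.
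\end{theorem}
\begin{proof}
Take \eqref{hornDef} with $D=d-3$. By Proposition \ref{sectorProp}, $B^{-1}$ is meromorphic, which gives discreteness. The rest follows from Proposition \ref{quasiProp} and Theorem \ref{notDenseThm}.
\end{proof}

\begin{remark}
In \cite{FN} completeness refers to the root vectors of the operator $A(w,v)=(n^{-1}\Delta w,\Delta v)$ in $L^2\times L^2$, whose domain is given by $w-v\in H^2_0$ and $\Delta v\in L^2$. Our Helmholtz results hold in that sense too. For $\lambda\neq0$, the equation $(A-\lambda)(w,v)=(f,g)$ is equivalent to
\[
B(\lambda)(w-v,\ \lambda v+g)=\big(n(g-f),\ -\Delta g\big).
\]
So the resolvent of $A$ inherits the bounds for $B^{-1}$, and the proof of Theorem \ref{denseThm} applies to it.

For constant $m$, the map $(u,p)\mapsto(n^{-1}(\Delta u+p),p)$ is an isomorphism of $X$ onto a closed complement of $\ker A=\{(v,v):\Delta v=0\}$. This complement contains the range of $A$. The root vectors of $A$ with nonzero eigenvalue are images of generalized eigenstates. Hence the root vectors of $A$ are incomplete in Theorem \ref{counterThm}.
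\end{remark}

Three questions remain. We do not know whether the exceptional set in Theorem \ref{genericThm} can be nonempty. The proof of Theorem \ref{counterThm} gives no explicit dimension, so the smallest one in which completeness fails is not determined. Finally, Theorem \ref{counterThm} concerns pairs. It does not decide whether the components $u$ alone, as considered in \cite{BP}, can fail to span a dense subspace of $L^2(\O)$.

\end{document}
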